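\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Dc}{\overline{D}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\title[Minimal discs]{Minimal discs of small total curvature\\
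in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
 Minimal discs are studied in Riemannian manifolds of any dimension
 whose sectional curvature is at most $\kappa\le 0$.
 We prove that a disc with $\int(\kappa-K)\,dA<2\pi$ is strictly stable,
 and that this bound is sharp.
 As a consequence, Nitsche's uniqueness theorem holds in every Hadamard
 manifold, and in a stronger form when $\kappa<0$.
\end{abstract}
\maketitle

\section*{Introduction}
A classical theorem of Nitsche \cite{N} says that a Jordan curve in $\R^3$
of total curvature less than $4\pi$ bounds only one minimal disc.
Behind it lies the fact that a minimal disc with $\int|K|\,dA<2\pi$
is stable (see \cite{BC1}).
Both statements remain true in the hyperbolic space $H^3$,
by Barbosa--do Carmo \cite{BC2} and Li-Jost \cite{LJ}.
However, the method of \cite{BC2} needs a pointwise bound for the curvature
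of an auxiliary metric such as $|K|\,ds^2$.
In a general ambient manifold, such a bound involves derivatives
of the curvature tensor.
Barbosa and do Carmo expected an extension to this setting,
but left the necessary estimate open \cite[\S1.7]{BC2}.
Recently Alvarez, Lefeuvre, Lowe and Smith \cite{ALLS} took up the question
and obtained a version of Nitsche's theorem in non-constant curvature.
Theirs is the work closest to ours.

We show that an upper bound $\kappa\le0$ for the sectional curvature is all
that is needed.
In Section~\ref{sec:stable} we prove that a minimal disc is strictly stable
whenever
\[
   \int (\kappa-K)\,dA<2\pi .
\]
In Section~\ref{sec:unique} we deduce that a smooth Jordan curve $\Gamma$
in a Hadamard manifold bounds exactly one minimal disc if
\[
   \TC(\Gamma)<4\pi+|\kappa|\,\mathcal A(\Gamma),
\]
where $\TC(\Gamma)$ is the total curvature and $\mathcal A(\Gamma)$ is the
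least area of a disc spanning $\Gamma$.
There is no pinching condition, no condition on the derivatives of the
curvature, and no restriction on the dimension.

To our knowledge, the terms involving $\kappa$ are new even for $H^3$.
There the first inequality reads $\int|A|^2dA<4\pi$,
where $A$ is the second fundamental form, and it allows discs
of arbitrarily large area.
Neither the constant $2\pi$ nor the coefficient of $\kappa$ in the stability
criterion can be improved (Section~\ref{sec:ex}).
We also obtain a criterion for $\kappa>0$, which is not sharp.

Our method resembles the treatment of maximal surfaces
by Umehara and Yamada \cite{UY}.
They pass from a real surface to its holomorphic null lift,
and they replace the induced metric by a second one, the lift-metric,
whose total curvature governs the global theory.
In a curved manifold the null lift does not exist,
but its tangent line does, and this is enough to carry out analogous steps
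for variations.
We lift a normal variation to a complex one by adding a section of the
null line (Section~\ref{sec:lift}).
We then replace the induced connection on this line by one
of total curvature $\int(K-\kappa)\,dA$.

Several other ideas are borrowed.
The complex form of the second variation is due to Micallef \cite{Mi}
and Micallef--Moore \cite{MM}.
Ejiri and Micallef \cite{EM} estimated the Morse index by adding a real
tangent field which solves a Cauchy--Riemann equation.
Our boundary condition is of Atiyah--Patodi--Singer type \cite{APS},
and bounded primitives of the area form are used in the spirit of
Donnelly--Fefferman \cite{DF}.
Counting minimal discs by a mapping degree goes back to
Tomi--Tromba \cite{TT} and White \cite{W}.
An area term of a similar kind appears in Choe and Gulliver's extension
\cite{CG} of the embeddedness theorem of Ekholm, White and Wienholtz
\cite{EWW}.

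\section{Preliminaries}\label{sec:prelim}
Let $N$ be a Riemannian manifold of dimension $n\ge3$.
We extend its metric $\inner{~}{~}$ complex bilinearly,
and write $|V|^2=\inner{V}{\overline V}$.
The curvature operator $\Rm$ is the symmetric bilinear form on
$\Lambda^2TN$ given by
\[
  \Rm(u\wedge v,\,y\wedge w)=\inner{R(u,v)w}{y},\qquad
  R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]} .
\]
For a complex bivector $\xi$ we set
\[
  \Rm[\xi]:=\Rm(\Re\xi,\Re\xi)+\Rm(\Im\xi,\Im\xi).
\]
Thus $\Rm[u\wedge v]$ is the sectional curvature when $u,v$ are real and
orthonormal.

Let $D$ be the open unit disc with coordinate $z=x+iy=re^{i\theta}$, and
let $f\colon\Dc\to N$ be a conformal minimal immersion, smooth up to the
boundary. Then
\[
  \inner{f_z}{f_z}=0,\qquad \nabla_{\bar z}f_z=0 .
\]
The induced metric $ds^2=\lambda^2|dz|^2$ has area element
$dA=\lambda^2dx\,dy$ and Gaussian curvature
$K=-\lambda^{-2}\Delta\log\lambda$.
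By the Gauss equation, $K+\frac12|A|^2$ is the sectional curvature of $N$
on the tangent plane. In particular,
\begin{equation}\label{eq:gauss}
   K\le\kappa
\end{equation}
if the sectional curvature of $N$ is at most $\kappa$.

We call the complex line spanned by $f_z$ the \emph{null line} of $f$.
Its unit section $e:=\sqrt2\,f_z/\lambda$ satisfies
\begin{equation}\label{eq:frame}
  \nabla_ze=(\log\lambda)_z\,e+h,\qquad
  \nabla_{\bar z}e=-(\log\lambda)_{\bar z}\,e,
\end{equation}
where $h$ is a complex normal field.

A \emph{normal variation} is a smooth \emph{real} normal field $s$ on $\Dc$
which vanishes on $\partial D$.
Setting $q:=\inner{s}{h}$, we obtain from \eqref{eq:frame} that
\begin{equation}\label{eq:ds}
  \nabla_zs=\nabla^\perp_zs-q\,\bar e,\qquad
  \nabla_{\bar z}s=\nabla^\perp_{\bar z}s-\bar q\,e .
\end{equation}
With an orthonormal tangent frame $e_1,e_2$, the second variation of area is
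\begin{align}
  Q(s)&=\int_D\Bigl(|\nabla^\perp s|^2-|\inner{A}{s}|^2
        -\Rm[s\wedge e_1]-\Rm[s\wedge e_2]\Bigr)dA \notag\\
      &=4\int_D\Bigl(|\nabla^\perp_{\bar z}s|^2-|q|^2
        -\Rm[s\wedge f_z]\Bigr)dx\,dy .\label{eq:Q}
\end{align}
We write $Q(s)=-\int\inner{Js}{s}dA$, where $J$ is the Jacobi operator.
The disc is \emph{stable} if $Q\ge0$, and \emph{strictly stable} if
$Q(s)>0$ for all $s\ne0$.
The latter means that the least Dirichlet eigenvalue of $-J$ is positive,
so it is preserved under $C^\infty$-small perturbations of $f$.

\section{Complex lifts of variations}\label{sec:lift}
\begin{definition}
 A \emph{lift} of a normal variation $s$ is a field $V=s+Te$,
 where $T$ is a smooth complex-valued function on $\Dc$.
\end{definition}
The function $T$ need not vanish on $\partial D$.
When $N=\R^n$, the field $V$ is an infinitesimal deformation in $\C^n$ of
the null curve $\int f_z\,dz$.
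We use the notation
\[
  \partial'T:=T_z+(\log\lambda)_zT,\qquad
  \partial''T:=T_{\bar z}-(\log\lambda)_{\bar z}T,\qquad
  W:=\nabla_z^\perp s+Th .
\]
By \eqref{eq:frame} and \eqref{eq:ds},
\begin{equation}\label{eq:dV}
  \nabla_zV=W+(\partial'T)\,e-q\,\bar e,\qquad
  \nabla_{\bar z}V=\nabla_{\bar z}^\perp s+(\partial''T-\bar q)\,e,
\end{equation}
and both decompositions are orthogonal for the Hermitian metric.

\begin{proposition}\label{prop:identity}
 For every lift $V=s+Te$ we have
 \begin{multline*}
   \frac14Q(s)=\int_D\Bigl(|W|^2+|\partial'T|^2-|\partial''T-\bar q|^2
        -\Rm[V\wedge f_{\bar z}]\Bigr)dx\,dy\\
   -\frac12\int_{\partial D}
      \Bigl(\Im(\overline T\,T_\theta)+(\log\lambda)_r|T|^2\Bigr)d\theta .
 \end{multline*}
\end{proposition}
\begin{proof}
 Write $V=V_1+iV_2$ with $V_1,V_2$ real, and consider the $1$-form
 $\omega:=\Im\inner{\nabla V}{\overline V}$. Differentiation gives
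 \[
   \tfrac12\,d\omega(\partial_x,\partial_y)
   =|\nabla_zV|^2-|\nabla_{\bar z}V|^2+\Rm(f_x\wedge f_y,\,V_1\wedge V_2).
 \]
 On the other hand, expanding and using the first Bianchi identity, we get
 \begin{align*}
   \Rm[V\wedge f_z]-\Rm[V\wedge f_{\bar z}]
   &=\Rm(V_1\wedge f_x,\,V_2\wedge f_y)-\Rm(V_2\wedge f_x,\,V_1\wedge f_y)\\
   &=\Rm(f_x\wedge f_y,\,V_1\wedge V_2).
 \end{align*}
 Hence, by Stokes' theorem,
 \[
   \int_D\bigl(|\nabla_{\bar z}V|^2-\Rm[V\wedge f_z]\bigr)dx\,dy
   =\int_D\bigl(|\nabla_zV|^2-\Rm[V\wedge f_{\bar z}]\bigr)dx\,dy
    -\frac12\int_{\partial D}\omega .
 \]
 Here $V\wedge f_z=s\wedge f_z$.
 Along $\partial D$ we have $V=Te$ and
 $\inner{\nabla_\theta e}{\bar e}=i(\log\lambda)_r$, so that
 $\omega(\partial_\theta)=\Im(\overline T\,T_\theta)+(\log\lambda)_r|T|^2$.
 Substituting \eqref{eq:dV} and comparing with \eqref{eq:Q},
 we obtain the formula.
\end{proof}

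In general, sectional curvature does not control the sign of $\Rm$ on
complex planes. It does so here because $s$ is real.

\begin{lemma}\label{lem:curv}
 If the sectional curvature of $N$ is at most $\kappa$ at the points of
 $f(\Dc)$, then
 \[
    \Rm[V\wedge f_{\bar z}]\le\tfrac12\kappa\lambda^2\bigl(|s|^2+|T|^2\bigr).
 \]
\end{lemma}
\begin{proof}
 At each point, the real and imaginary parts of $V\wedge f_{\bar z}$ belong
 to $\Lambda^2E$, where $E$ is the real span of $f_x$, $f_y$ and $s$.
 Since $\dim E\le3$, every element of $\Lambda^2E$ is decomposable.
 Thus $\Rm[V\wedge f_{\bar z}]\le\kappa|V\wedge f_{\bar z}|^2$.
 As $\inner{V}{f_z}=0$, we have
 $|V\wedge f_{\bar z}|^2=|V|^2|f_{\bar z}|^2=\frac12\lambda^2(|s|^2+|T|^2)$.
\end{proof}

The next lemma will be used to choose $T$ so that the boundary term has the
right sign.

\begin{lemma}\label{lem:boundary}
 Let $b,F\in C^\infty(\Dc,\C)$ and $k\in C^\infty(\partial D,\R)$, and set
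 $\delta:=\frac1{2\pi}\int_{\partial D}k\,d\theta$.
 Then the equation $T_{\bar z}+bT=F$ has a solution $T\in C^\infty(\Dc,\C)$
 such that
 \[
   \int_{\partial D}\bigl(\Im(\overline T\,T_\theta)+k|T|^2\bigr)d\theta
   \le(\delta-1)\int_{\partial D}|T|^2d\theta .
 \]
\end{lemma}
\begin{proof}
 Take a real function $\varphi$ on $\partial D$ with
 $\varphi_\theta=k-\delta$.
 Solve $w_{\bar z}=-b$ smoothly on $\Dc$.
 After adding a holomorphic function to $w$, we may assume that
 $w+i\varphi$ has only negative Fourier modes on $\partial D$.
 In the same way, solve $\tau_{\bar z}=e^{-w}F$ so that $\tau$ has only
 negative Fourier modes on $\partial D$.
 Then $T:=e^w\tau$ satisfies the equation.

 On $\partial D$ we have $T=e^{-i\varphi}\sigma$, where
 $\sigma=e^{w+i\varphi}\tau$ is again of the form
 $\sum_{j\le-1}\sigma_je^{ij\theta}$.
 So the left-hand side of the inequality equals
 \[
   \int_{\partial D}\bigl(\Im(\bar\sigma\sigma_\theta)+\delta|\sigma|^2\bigr)
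   d\theta=2\pi\sum_{j\le-1}(j+\delta)|\sigma_j|^2
   \le(\delta-1)\int_{\partial D}|\sigma|^2d\theta .\qedhere
 \]
\end{proof}

\section{Stability of minimal discs}\label{sec:stable}
This section is devoted to the following criterion.

\begin{theorem}\label{thm:stable}
 Let $f\colon\Dc\to N$ be a minimal immersion, and suppose that the
 sectional curvature of $N$ is at most $\kappa$ at the points of $f(\Dc)$.
 Then $f$ is strictly stable in each of the following cases:
 \begin{enumerate}
  \item $\kappa<0$ and $\int_D(\kappa-K)\,dA\le2\pi$;
  \item $\kappa=0$ and $\int_D(-K)\,dA<2\pi$;
  \item $\kappa>0$ and $\int_D(6\kappa-K)\,dA<2\pi$.
 \end{enumerate}
\end{theorem}

By uniformization, we may assume that $f$ is conformal.
The induced connection $(\partial',\partial'')$ on the null line has total
curvature $\int K\,dA$.
When $\kappa<0$, this is large in absolute value for every large disc,
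even a totally geodesic one.
So we replace it by the unitary connection
$(\partial'-a,\ \partial''+\bar a)$ for a suitable function $a$.
The new connection plays the role of the lift-metric in \cite{UY}.

\begin{proposition}\label{prop:twist}
 Let $f$ and $\kappa$ be as in the first sentence of
 Theorem~\ref{thm:stable}, and let $c\in\R$.
 Suppose that $a\in C^\infty(\Dc,\C)$ satisfies
 $\Re a_{\bar z}=-c\lambda^2/4$, and set
 \[
    \delta:=\frac1{2\pi}\int_D(c-K)\,dA .
 \]
 Then every normal variation $s$ has a lift $s+Te$ such that
 \begin{multline}\label{eq:main}
   Q(s)\ge 4\int_D\bigl(|W-as|^2+|\partial'T-aT|^2\bigr)dx\,dy
       +2(1-\delta)\int_{\partial D}|T|^2d\theta\\
   +\int_D\Bigl(2(c-\kappa)\lambda^2|T|^2
       +\bigl((c-2\kappa)\lambda^2-4|a|^2\bigr)|s|^2\Bigr)dx\,dy .
 \end{multline}
\end{proposition}
\begin{proof}
 Put $\nu:=\Re a_{\bar z}$ and $k:=(\log\lambda)_r-2\Re(az)$ on $\partial D$.
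 Since
 \begin{equation}\label{eq:green}
    \int_D\Phi_{\bar z}\,dx\,dy=\frac12\int_{\partial D}\Phi z\,d\theta
 \end{equation}
 for any smooth function $\Phi$, we have
 \[
   \int_{\partial D}k\,d\theta=-\int_DK\,dA-4\int_D\nu\,dx\,dy=2\pi\delta .
 \]
 Let $T$ be the solution of
 \begin{equation}\label{eq:T}
     \partial''T+\bar aT=\bar q
 \end{equation}
 given by Lemma~\ref{lem:boundary} for this $k$.
 Then $|\partial''T-\bar q|^2=|a|^2|T|^2$.

 From $(|T|^2)_{\bar z}=\overline T\,\partial''T+T\,\overline{\partial'T}$
 and \eqref{eq:T}, we get
 \[
   |\partial'T-aT|^2+2\Re\bigl(a|T|^2\bigr)_{\bar z}
   =|\partial'T|^2+(2\nu-|a|^2)|T|^2+2\Re\bigl(a\overline T\bar q\bigr).
 \]
 From $\inner{s}{\overline W}=\frac12(|s|^2)_{\bar z}+\overline T\bar q$,
 we get
 \[
   |W-as|^2+\Re\bigl(a|s|^2\bigr)_{\bar z}
   =|W|^2+(\nu+|a|^2)|s|^2-2\Re\bigl(a\overline T\bar q\bigr).
 \]
 The terms containing $q$ cancel in the sum of these two identities.
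 So, by Lemma~\ref{lem:curv}, the integrand over $D$ in
 Proposition~\ref{prop:identity} is at least
 \begin{multline*}
   |W-as|^2+|\partial'T-aT|^2
   +\Re\bigl(a(|s|^2+2|T|^2)\bigr)_{\bar z}\\
   -\bigl(\tfrac12\kappa\lambda^2+2\nu\bigr)|T|^2
   -\bigl(\tfrac12\kappa\lambda^2+\nu+|a|^2\bigr)|s|^2 .
 \end{multline*}
 By \eqref{eq:green}, the third term integrates to
 $\int_{\partial D}\Re(az)|T|^2d\theta$.
 Adding this to the boundary term of Proposition~\ref{prop:identity}, we
 obtain
 \[
   -\frac12\int_{\partial D}
   \bigl(\Im(\overline T\,T_\theta)+k|T|^2\bigr)d\theta
   \ge\frac{1-\delta}2\int_{\partial D}|T|^2d\theta .
 \]
 Multiplying by $4$ and substituting $\nu=-c\lambda^2/4$ gives
 \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
 In case (2), we take $c=0$ and $a=0$. Then $\delta<1$, and $Q(s)\ge0$ by
 \eqref{eq:main}.
 Suppose $Q(s)=0$. Then $W=0$ and $\partial'T=0$ in $D$, and $T=0$ on
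 $\partial D$.
 So $\lambda T$ is antiholomorphic with zero boundary values, and $T=0$.
 It follows that $\nabla_z^\perp s=0$.
 Since $s$ is real, it is parallel, and hence $s=0$.

 In the other two cases, we set $S:=\Area(f)$ and
 \[
   (c,\eta):=\bigl(\kappa,\sqrt{-\kappa}\,\bigr)\quad\text{in case (1)},\qquad
   (c,\eta):=\bigl(6\kappa,3\sqrt\kappa\,\bigr)\quad\text{in case (3)}.
 \]
 Then $\eta^2<4\pi/S-\kappa$.
 This is obvious in case (1). In case (3) it follows from
 $5\kappa S\le\int(6\kappa-K)\,dA<2\pi$, where we used \eqref{eq:gauss}.
 By Theorem~\ref{thm:flow} in the Appendix, there is a smooth map
 $Y=(Y_1,Y_2)\colon\Dc\to\R^2$ whose Euclidean divergence and norm satisfy
 $\div Y=\lambda^2$ and $|Y|<\lambda/\eta$. We set
 \[
     a:=-\frac c2\,(Y_1-iY_2).
 \]
 Then $\Re a_{\bar z}=-c\lambda^2/4$, and in both cases
 \[
    4|a|^2<\frac{c^2}{\eta^2}\lambda^2=(c-2\kappa)\lambda^2 .
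 \]
 Moreover $c\ge\kappa$ and $\delta\le1$.
 So all terms on the right-hand side of \eqref{eq:main} are non-negative,
 and the coefficient of $|s|^2$ is positive.
\end{proof}

In a space of constant curvature $\kappa$ we have $\kappa-K=\frac12|A|^2$.
Exhausting a surface by discs, we obtain:

\begin{corollary}
 A simply connected minimal surface immersed in $H^n$, complete or not,
 is stable if $\int|A|^2dA\le4\pi$.
\end{corollary}

\begin{remark}
 In the sphere $S^3$, the factor $6$ in case (3) can be replaced by $2$
 (see \cite{BC2}). We have not proved this for general manifolds.
\end{remark}

\section{Uniqueness of minimal discs}\label{sec:unique}
From now on $N$ is a Hadamard manifold, that is, it is complete and simply
connected, and has non-positive sectional curvature.

\begin{definition}
 Let $\Gamma\subset N$ be a smooth regular Jordan curve.
 A \emph{minimal disc spanning $\Gamma$} is a continuous map
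 $f\colon\Dc\to N$ of finite area which is harmonic and weakly conformal in
 $D$, and which maps $\partial D$ monotonically onto $\Gamma$ with degree
 $\pm1$.
 Two such maps are identified if they differ by a conformal or anticonformal
 automorphism of $D$.
\end{definition}

Branch points are allowed in this definition.
We denote by $\mathcal A(\Gamma)$ the infimum of the areas of all smooth
maps $\Dc\to N$ with boundary values as above.
It is positive, by Stokes' theorem applied to a compactly supported $1$-form
whose integral over $\Gamma$ is not zero.

\begin{theorem}\label{thm:unique}
 Let $\Gamma$ be a smooth regular Jordan curve in a Hadamard manifold $N$.
 Suppose that the sectional curvature is at most $\kappa\le0$ on a closed
 geodesic ball containing $\Gamma$, and that
 \[
     \TC(\Gamma)<4\pi+|\kappa|\,\mathcal A(\Gamma).
 \]
 Then $\Gamma$ spans exactly one minimal disc.
 This disc is immersed up to the boundary, and it is strictly stable.
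\end{theorem}

\begin{corollary}
 The conclusion holds in every Hadamard manifold if $\TC(\Gamma)<4\pi$.
 If the sectional curvature is negative everywhere, it also holds when
 $\TC(\Gamma)=4\pi$.
\end{corollary}

We do not treat the borderline case $\TC(\Gamma)=4\pi$ with $\kappa=0$.

For the proof, we recall some classical results.
Since the squared distance from a point is convex, a minimal disc lies in
every closed ball containing its boundary, and its area is bounded in terms
of the radius of the ball and the length of the boundary.
The first two facts below come from the boundary regularity theory of
Heinz and Hildebrandt \cite{HH} (see also \cite[Chapter 2]{DHT}),
together with the Courant--Lebesgue lemma.

\begin{fact}\label{fact:reg}
 A minimal disc $f$ spanning $\Gamma$ is smooth on $\Dc$.
 It has finitely many branch points, and those on $\partial D$ have even
 order.
 Let $\beta$ be the sum of the orders of the interior branch points plus half
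 the sum of the orders of the boundary ones. Then
 \[
    2\pi(1+\beta)-\int_DK\,dA\le\TC(\Gamma).
 \]
\end{fact}

\begin{fact}\label{fact:cpt}
 Suppose that embeddings $\gamma_j\colon\partial D\to N$ converge in
 $C^\infty$ to an embedding $\gamma$.
 Let $f_j$ be a minimal disc spanning $\gamma_j$, normalized so that
 $f_j=\gamma_j$ at three fixed points of $\partial D$.
 Then a subsequence converges in $C^\infty(\Dc)$ to a minimal disc spanning
 $\gamma$.
\end{fact}

\begin{fact}[Rad\'o--Kneser--Choquet, see {\cite[Chapter 3]{Du}}]
\label{fact:rkc}
 Suppose that $w\colon\Dc\to\R^2$ is continuous, is harmonic in $D$, and maps
 $\partial D$ monotonically onto a circle with degree $\pm 1$.
 Then the Jacobian of $w$ does not vanish in $D$.
\end{fact}

We want to count minimal discs by deforming the boundary curve.
To keep branch points out of the deformation, we work in the Hadamard
manifold $\widehat N:=\R^2\times N$.
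For a smooth map $\gamma\colon\partial D\to N$ and $\varepsilon>0$, we
consider the Jordan curve
\[
   \gamma^\varepsilon(z):=\bigl(\varepsilon z,\gamma(z)\bigr)\in\widehat N
   \qquad(z\in\partial D).
\]
Let $B\subset\R^2$ be the closed disc of radius $\varepsilon$ centered at
the origin.

\begin{lemma}\label{lem:graph}
 Let $f=(w,f')$ be a minimal disc spanning $\gamma^\varepsilon$.
 Then $w\colon\Dc\to B$ is a diffeomorphism.
 In particular, the disc is the graph of the smooth map
 $f'\circ w^{-1}\colon B\to N$.
\end{lemma}
\begin{proof}
 By Fact~\ref{fact:rkc}, $w$ is a local diffeomorphism in $D$.
 Hopf's lemma for the subharmonic function $|w|^2$ gives
 $\inner{w_r}{w}>0$ on $\partial D$.
 So $f_r\ne0$ there, and $f_\theta\ne0$ by conformality.
 As $f_\theta$ is tangent to $\gamma^\varepsilon$, the vector $w_\theta$ is
 non-zero and tangent to $\partial B$.
 Hence $w$ is a local diffeomorphism on $\Dc$, and it has degree $\pm1$.
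\end{proof}

\begin{lemma}\label{lem:degree}
 If all minimal discs spanning $\gamma^\varepsilon$ are strictly stable, then
 there is exactly one.
\end{lemma}
\begin{proof}
 We identify $N$ with $\R^n$ by normal coordinates, and denote the
 Christoffel symbols by $C$.
 For $u\colon B\to N$, we set $g_{ij}=\delta_{ij}+\inner{u_i}{u_j}$ and
 \[
    \mathcal M(u):=g^{ij}\bigl(u_{ij}+C_u(u_i,u_j)\bigr).
 \]
 The mean curvature vector of the graph of $u$ is $P\mathcal M(u)$, where
 $Pv:=(0,v)^\perp$ is an isomorphism from $u^*TN$ onto the normal bundle.

 For $t\in[0,1]$ and $u\in C^{1,\alpha}(B,\R^n)$, let $\Phi_t(u)$ be the
 solution $v$ of the linear problem
 \[
    g^{ij}v_{ij}=-g^{ij}C_u(u_i,u_j),\qquad
    v(\varepsilon z)=t\gamma(z)\quad(z\in\partial D),
 \]
 where $g^{ij}$ is computed from $u$.
 By Schauder theory, $\Phi_t$ is a compact homotopy of $C^1$-maps of
 $C^{1,\alpha}(B,\R^n)$, and its fixed points are smooth.
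 By Lemma~\ref{lem:graph} and uniformization, the fixed points correspond
 bijectively to the minimal discs spanning $(t\gamma)^\varepsilon$.
 They form a bounded set, uniformly in $t$.
 Indeed, any sequence of such discs subconverges smoothly by
 Fact~\ref{fact:cpt}, and Lemma~\ref{lem:graph} applies to the limit, so the
 maps $f'\circ w^{-1}$ subconverge smoothly.
 Hence the Leray--Schauder degree of $I-\Phi_t$ on a large ball does not
 depend on $t$.

 We claim that a fixed point $u$ with strictly stable graph is isolated and
 has index $+1$.
 Write the linearization of $\mathcal M$ at $u$ as $L_2+L_1$, where
 $L_2=g^{ij}\partial_i\partial_j$ and $L_1$ has order one.
 The derivative of $I-\Phi_t$ at $u$ is $I+L_2^{-1}L_1$, where $L_2^{-1}$ is
 taken with zero boundary values.
 The linearization of the mean curvature is the Jacobi operator, so
 $L_2+L_1=P^{-1}JP$.
 Consider the three families of operators
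 \[
   L_2+L_1-\tau,\qquad L_2+\rho L_1-\tau_0,\qquad L_2-\tau
   \qquad(0\le\tau\le\tau_0,\ 0\le\rho\le1).
 \]
 For large $\tau_0$, all of them are injective on functions vanishing on
 $\partial B$.
 This follows from strict stability for the first family, from G\aa rding's
 inequality for the second, and from the maximum principle for the third.
 Composing with $L_2^{-1}$, we obtain a path from $I+L_2^{-1}L_1$ to $I$
 which consists of invertible compact perturbations of the identity.
 This proves the claim.

 For $t=0$, the only fixed point is $u=0$, because the squared distance of
 $u$ from $0$ is subharmonic on the graph.
 This graph is strictly stable, as $Q(s)=\int|\nabla s|^2dA$ for it.
 So the degree is $1$.
 For $t=1$ every fixed point has index $+1$, and hence there is exactly one.
\end{proof}

\begin{proposition}\label{prop:unique}
 Suppose that every minimal disc spanning $\Gamma$ is an immersion of $\Dc$
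 and is strictly stable. Then there is exactly one.
\end{proposition}
\begin{proof}
 Parametrize $\Gamma$ by an embedding $\gamma$, and identify $N$ with
 $\{0\}\times N$.
 By the maximum principle, a minimal disc in $\widehat N$ spanning $\Gamma$
 lies in $N$.
 It is strictly stable in $\widehat N$ as well, since the $\R^2$-component of
 a variation contributes only its Dirichlet integral to $Q$.
 So Fact~\ref{fact:cpt} implies that, for small $\varepsilon$, all minimal
 discs spanning $\gamma^\varepsilon$ are strictly stable.
 By Lemma~\ref{lem:degree} there is exactly one of them.
 Letting $\varepsilon\to0$, we see that $\Gamma$ spans at least one minimal
 disc.

 Now let $f$ be any minimal disc spanning $\Gamma$.
 Then $f|_{\partial D}=\gamma\circ\phi$ for a diffeomorphism $\phi$ of
 $\partial D$, which we extend to a smooth map $\phi\colon\Dc\to\R^2$.
 For a $C^{2,\alpha}$ section $(s',s'')$ of the normal bundle of $f$ in
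 $\widehat N$ which vanishes on $\partial D$, we consider the map
 \[
     \bigl(\varepsilon\phi+s',\ \exp_f s''\bigr)\colon\Dc\longrightarrow
     \widehat N .
 \]
 We translate its mean curvature vector back to $f$ and project it to the
 normal bundle of $f$.
 When $\varepsilon$ and $(s',s'')$ are small, the result vanishes only if the
 map is minimal.
 Its derivative with respect to $(s',s'')$ at the origin is the Jacobi
 operator, which is invertible.
 So the implicit function theorem gives minimal immersions $f^\varepsilon$
 with boundary $\gamma^\varepsilon$ which converge to $f$ in $C^2$.

 Let $f_1$ and $f_2$ be minimal discs spanning $\Gamma$.
 By the uniqueness for $\gamma^\varepsilon$, we have
 $f_1^\varepsilon=f_2^\varepsilon\circ\chi_\varepsilon$, where
 $\chi_\varepsilon$ is an isometry between the two induced metrics.
 A subsequence of $\chi_\varepsilon$ converges to an isometry $\chi$ between
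 the metrics induced by $f_1$ and $f_2$, and $f_1=f_2\circ\chi$.
 Since both metrics are conformal to $|dz|^2$, the map $\chi$ is conformal or
 anticonformal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
 Let $f$ be a minimal disc spanning $\Gamma$.
 It lies in the given ball, so $K\le\kappa$ by \eqref{eq:gauss}.
 By Fact~\ref{fact:reg},
 \[
   2\pi\beta+\int_D(\kappa-K)\,dA
   \le\TC(\Gamma)-2\pi-|\kappa|\Area(f)<2\pi .
 \]
 Both terms on the left are non-negative, and $\beta$ is an integer.
 Hence $f$ has no branch points, and it is strictly stable by
 Theorem~\ref{thm:stable}.
 The assertion now follows from Proposition~\ref{prop:unique}.
\end{proof}

\section{Examples}\label{sec:ex}
The first two examples show that Theorem~\ref{thm:stable} is sharp for
$\kappa\le0$.

\begin{example}[Enneper's surface]
 Consider the part $|z|\le R$ of the minimal surface in $\R^3\subset\R^n$
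 with Weierstrass data $(z,dz)$.
 Its Gauss image is a spherical cap of area $4\pi R^2/(1+R^2)$.
 The least eigenvalue of $-J$ vanishes at $R=1$, that is, when the boundary
 is the singular set of the Lorentzian Enneper surface of \cite{UY}.
 For $R$ slightly larger than $1$, the disc is unstable and $J$ is
 invertible.

 Now let $N$ be arbitrary.
 When rescaled at a point, its metric converges smoothly to the Euclidean
 one.
 So the implicit function theorem gives arbitrarily small unstable minimal
 discs in $N$ for which $\int(\kappa-K)\,dA$ is as close to $2\pi$ as we
 like.
 Thus the constant $2\pi$ is optimal in every ambient manifold.
\end{example}

\begin{example}[Hyperbolic helicoids]
 In the hyperboloid model of $H^3$, the map
 \[
   (u,t)\longmapsto
   (\cosh u\cosh t,\ \cosh u\sinh t,\ \sinh u\cos pt,\ \sinh u\sin pt)
 \]
 is a minimal immersion of $\R^2$ for each $p>0$. It satisfies
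 \[
   ds^2=du^2+G\,dt^2,\qquad -1-K=\frac{p^2}{G^2}
   \qquad(G=\cosh^2u+p^2\sinh^2u).
 \]
 After rescaling by the factor $p$, these surfaces converge to the Euclidean
 helicoid as $p\to\infty$.
 So for large $p$, some strip $|t|<L$ contains an unstable disc.
 On this strip, $\int(-1-K)\,dA$ is finite and the area is infinite.
 Enlarging the disc within the strip, we see that for each $\epsilon>0$ there
 are unstable discs with
 \[
    \int\bigl(-(1+\epsilon)-K\bigr)\,dA<0 .
 \]
 Thus $\kappa$ cannot be replaced by $(1+\epsilon)\kappa$ in case (1) of
 Theorem~\ref{thm:stable}.
\end{example}

\begin{example}[Curves of large total curvature]
 Let $\Gamma\subset H^n$ be a smooth regular curve which the nearest-point
 projection onto a totally geodesic plane maps bijectively onto a Jordan
 curve enclosing area $S$.
 This projection does not increase area, so $\mathcal A(\Gamma)\ge S$.
 By Theorem~\ref{thm:unique}, $\Gamma$ spans a unique minimal disc whenever
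 \[
     \TC(\Gamma)<4\pi+S .
 \]
 For comparison, a convex curve in the plane has total curvature $2\pi+S$.
 So the theorem applies to open sets of curves with arbitrarily large total
 curvature.
\end{example}

\appendix
\section{Vector fields with prescribed divergence}
The following assertion was used in the proof of Theorem~\ref{thm:stable}.
It is a smooth version of the continuous max-flow min-cut principle
(see Strang \cite{St}), and we include a proof.
Divergences, gradients and norms are the Euclidean ones.

\begin{theorem}\label{thm:flow}
 Let $\lambda^2|dz|^2$ be a smooth metric on $\Dc$ with area $S$ and
 curvature $K\le\kappa$.
 Let $\eta>0$ satisfy $\eta^2<4\pi/S-\kappa$.
 Then there is a smooth map $Y\colon\Dc\to\R^2$ such that
 $\div Y=\lambda^2$ and $|Y|<\lambda/\eta$.
\end{theorem}

We rely on the isoperimetric inequality:

\begin{fact}[Bol \cite{Bol}, see also \cite{O}]
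 If a smooth Riemannian closed disc has curvature at most $\kappa$, area
 $S'$ and boundary length $L'$, then $(L')^2\ge4\pi S'-\kappa(S')^2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
 Set $\eta_0:=\sqrt{4\pi/S-\kappa}>\eta$.
 Every smooth disc in $D$ has area $S'\le S$, and so satisfies
 $L'\ge\eta_0S'$.
 The same inequality holds for every relatively compact smooth open subset of
 $D$, as one sees by filling in the holes of each component.
 By the coarea formula,
 \[
    \eta_0\int_D|\varphi|\,\lambda^2dx\,dy
    \le\int_D|\nabla\varphi|\,\lambda\,dx\,dy
    \qquad\bigl(\varphi\in C_c^\infty(D)\bigr).
 \]
 So the functional
 $\lambda\nabla\varphi\mapsto-\int\varphi\lambda^2dx\,dy$ has norm at most
 $1/\eta_0$ on a subspace of $L^1(D,\R^2)$.
 The Hahn--Banach theorem gives a measurable field $Z$ with
 $|Z|\le\lambda/\eta_0$ and $\div Z=\lambda^2$ in the sense of distributions.

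 Let $m_\varepsilon$ be a standard mollifier supported in
 $|z|\le\varepsilon$, and set
 \[
    Z_\varepsilon(z):=\frac{(m_\varepsilon*Z)\bigl((1-2\varepsilon)z\bigr)}
    {1-2\varepsilon}.
 \]
 This field is smooth on $\Dc$.
 As $\varepsilon\to0$, we have $|Z_\varepsilon|\le\lambda/\eta_0+o(1)$
 uniformly, and $d_\varepsilon:=\lambda^2-\div Z_\varepsilon$ tends to zero
 uniformly.
 The field
 \[
    Y(z):=Z_\varepsilon(z)+z\int_0^1d_\varepsilon(tz)\,t\,dt
 \]
 has divergence $\lambda^2$, and it satisfies $|Y|<\lambda/\eta$ for small
 $\varepsilon$.
\end{proof}

\end{document}
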